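\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cC{{\mathcal C}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf e}}
\def\lcm{\operatorname{lcm}}

\begin{document}

\title[Points on Curves in Extensions]{A Direct Proof of the
Ahmadi--Shparlinski Theorem on Points of Curves in Extensions of
Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a curve of genus $g\ge1$ over $\F_q$ whose Frobenius angles
are linearly independent modulo $1$. O.~Ahmadi and I.~E.~Shparlinski
have found the distribution of the normalised point counts of $\cC$ over
$\F_{q^n}$, $n\le N$, with a power saving in the error term. Their proof
quotes Baker's theorem and three results from discrepancy theory and
geometry. We give a short proof that quotes none of these. The last three
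are replaced by one random perturbation. The required case of Baker's
theorem, which we show to be unavoidable, is proved from the pigeonhole
principle and the residue theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth, projective, absolutely irreducible curve $\cC$ of genus
$g\ge1$ over the field $\F_q$ with $q$ elements. Weil's theorem places
the numbers
$$
\alpha_n=\frac{q^n+1-\#\cC(\F_{q^n})}{2gq^{n/2}},\qquad n=1,2,\ldots,
$$
in $[-1,1]$. Assuming that the Frobenius angles of $\cC$ are independent,
O.~Ahmadi and I.~E.~Shparlinski~\cite{AhSh} have counted the $n\le N$
with $\alpha_n$ in a given interval, up to an error $O(N^{1-\eta})$.

The limit law alone follows from Weyl's criterion. In this qualitative
form S.~Arango-Pi\~neros, D.~Bhamidipati and S.~Sankar~\cite{ABS} have
extended it to all abelian varieties. The difficulty is the error term,
for which~\cite{AhSh} combines four outside results: Baker's bound for
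linear forms in logarithms, a discrepancy bound for Kronecker
sequences~\cite[Theorem~1.80]{DrTi}, an inequality of
M.~Laczkovich~\cite{Lac} that passes from boxes to other domains, and
H.~Weyl's estimate~\cite{Weyl} for the volume of tubes. Later quantitative
work on $\alpha_n$ by M.~Sha and I.~E.~Shparlinski~\cite{ShSh} also quotes
Baker's theory, in the version of~\cite{BaWu}.

Here we prove the same theorem using only Weil's theorem, which is needed
to state it, and undergraduate tools. There are two simplifications.

First, we add to the multiples of the Frobenius angles a small random
perturbation, after which their joint density is almost constant. Such a
density gives almost the right mass to \emph{every} measurable set, so
boxes, discrepancy and the geometry of boundaries play no role.
Smoothing with the Fej\'er kernel is classical and underlies the
Erd\H{o}s--Tur\'an inequality. For the related use of transport distances
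in arithmetic, see E.~Kowalski and T.~Untrau~\cite{KoUn}.

Second, we prove the one Diophantine inequality that is needed,
Lemma~\ref{lem:dio}. The inequality is known, and so are the ingredients
of our proof. The auxiliary function, the extrapolation and the use of a
Vandermonde determinant come from A.~Baker~\cite{Bak1}. Polynomial lower
bounds, obtained by means of binomial polynomials, go back to
N.~I.~Fel'dman~\cite{Fel}. Our contribution is a short arrangement of this
method. Since any exponent depending on $q$ and $g$ will do, we can keep
doubling the number of integer zeros until it reaches the order of a
linear recurrence. This needs neither Kummer descent, nor extrapolation to
fractional points, nor a multiplicity estimate on an algebraic group
(compare~\cite{Bak2,BaWu,Wal}).

All constants implied by $O$, $\ll$ and $\gg$ depend at most on $q$
and~$g$. We put $\e(z)=e^{2\pi iz}$ and write $\|y\|$ for the distance
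from $y\in\R$ to $\Z$.

\section{Main Result}

\subsection{Frobenius Angles}

Weil's theorem, see~\cite[Chapter~VIII]{Lor}, states that
\begin{equation}\label{eq:weil}
\#\cC(\F_{q^n})=q^n+1-\sum_{j=1}^g\left(\tau_j^n+\overline\tau_j^{\,n}\right),
\qquad \tau_j=q^{1/2}e^{\pi i\vartheta_j},
\end{equation}
where $\vartheta_j\in[0,1]$ and
$\prod_j(X-\tau_j)(X-\overline\tau_j)\in\Z[X]$. The \emph{Frobenius
angles} $\vartheta_j$ are called \emph{linearly independent modulo $1$}
when $1,\vartheta_1,\ldots,\vartheta_g$ satisfy no nontrivial linear
relation over $\Z$.

\subsection{Distribution of the Number of Points}

Put
$$
T_{\beta,\gamma}(N)=\#\{1\le n\le N:\ \beta\le\alpha_n\le\gamma\},
$$
and let $\lambda_g(\beta,\gamma)$ be the volume of
$$
\Bigl\{(\psi_1,\ldots,\psi_g)\in[0,1]^g:\
\beta\le\frac1g\sum_{j=1}^g\cos\pi\psi_j\le\gamma\Bigr\}.
$$

\begin{theorem}[{\cite[Theorem~1]{AhSh}}]\label{thm:main}
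There is $\eta=\eta(q,g)>0$ with the following property. If the Frobenius
angles of $\cC$ are linearly independent modulo $1$, then
$$
T_{\beta,\gamma}(N)=\lambda_g(\beta,\gamma)N+O(N^{1-\eta})
$$
for all $N\ge1$ and all $-1\le\beta\le\gamma\le1$.
\end{theorem}

Note that $\lambda_1$ has density $1/(\pi\sqrt{1-\alpha^2})$ on $(-1,1)$,
and that for $g\ge2$ Fubini's theorem gives
$$
\lambda_g(\beta,\gamma)=\int_0^1\lambda_{g-1}\left(
\frac{g\beta-\cos\pi\psi}{g-1},\frac{g\gamma-\cos\pi\psi}{g-1}\right)d\psi .
$$
The corresponding formulas in the preprint of~\cite{AhSh} contain
misprints (for instance, they give $\lambda_1(-1,1)=1/2$). The main term
obtained in the proof there is the volume defined above.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preparation}

Set $x_j=\vartheta_j/2$ and $u_j=\e(x_j)=\tau_jq^{-1/2}$.
By~\eqref{eq:weil},
$$
\alpha_n=\Phi(nx_1,\ldots,nx_g),\qquad\text{where}\quad
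\Phi(y)=\frac1g\sum_{j=1}^g\cos2\pi y_j .
$$
By the symmetry of the cosine, $\lambda_g(\beta,\gamma)$ is the measure of
$\Phi^{-1}([\beta,\gamma])$ in $(\R/\Z)^g$.

Each $qu_j$ is an algebraic integer, all conjugates of $u_j$ have
modulus~$1$, and the field $K=\Q(u_1,\ldots,u_g)$ has degree at most
$2(2g)^g$. We assume throughout this section that the angles are linearly
independent modulo $1$. Thus $u_1,\ldots,u_g$ are multiplicatively
independent.

\subsection{Background on Polynomials}

We need two standard facts, which we prove. The first concerns Fel'dman's
polynomials, in a form due to A.~Baker~\cite{Bak2}, R.~Tijdeman~\cite{Tij}
and E.~M.~Matveev, see~\cite[Chapter~9]{Wal}.

\begin{lemma}\label{lem:poly}
Let $h,L\ge1$ be integers, $\nu=\lcm(1,\ldots,h)$ and
$\partial=\nu\,d/dz$. For $0\le m<Lh$ there is a polynomial $\Delta_m$ of
degree $m$ such that, for all $r\ge0$ and $z\in\C$,
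$$
(\partial^r\Delta_m)(\Z)\subseteq\Z,\qquad
|\partial^r\Delta_m(z)|\le r!\,\nu^r\,2^{L(|z|+h+1)} .
$$
\end{lemma}

\begin{proof}
Write $m=m_1h+m_0$ with $0\le m_0<h$, and put
$\Delta_m(z)=\binom zh^{m_1}\binom z{m_0}$. Differentiating
$(1+y)^z=\sum_j\binom zjy^j$ in $z$ gives
$$
\frac{d}{dz}\binom zj=\sum_{s=1}^j\frac{(-1)^{s-1}}{s}\binom z{j-s}.
$$
So $\partial$ preserves the ring generated by $\binom zj$, $0\le j\le h$,
and this ring consists of integer-valued polynomials. For $j\ge1$ we have
$|\binom zj|\le\binom{\lceil|z|\rceil+j-1}{j}\le2^{|z|+j}$, whence
$|\Delta_m(z)|\le2^{L(|z|+h)}$. Now apply Cauchy's inequality on the
circle of radius $1$ about $z$.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $\xi_1,\ldots,\xi_m\in\C^*$ be distinct, and let $R_1,\ldots,R_m$ be
polynomials of degree less than $D$. If $\sum_jR_j(s)\xi_j^s=0$ for
$s=0,\ldots,mD-1$, then all $R_j$ are zero.
\end{lemma}

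\begin{proof}
We have $\sum_{s\ge0}R_j(s)\xi_j^sy^s=A_j(y)/(1-\xi_jy)^D$ with
$\deg A_j<D$. The sum of these fractions has a numerator of degree less
than $mD$ that is divisible by $y^{mD}$, so it is zero. No two of the
fractions share a pole, so each is zero.
\end{proof}

\subsection{Linear Combinations of Frobenius Angles}

\begin{lemma}\label{lem:dio}
There is $C=C(q,g)>0$ such that
$$
\|k_1x_1+\ldots+k_gx_g\|\ge B^{-C}
$$
whenever $B\ge2$ and $k_1,\ldots,k_g\in[-B,B]$ are integers, not all zero.
\end{lemma}

\begin{proof}
We may assume that $k_g\ne0$. Put $x_0=1$ and $x=(x_0,\ldots,x_g)$, and
choose $k_0\in\Z$ so that $\delta=k_0x_0+\ldots+k_gx_g$ lies in
$[-1/2,1/2]$. Then $|k_0|\le gB$.

Let $a$ be an integer that is large in terms of $q$ and $g$ alone.
\emph{No implied constant in this proof depends on $a$.} Put
$$
h=\lceil\log B\rceil,\quad L=2^a,\quad M=aL,\quad V=(g+1)a,\quad
S_v=2^va^3h .
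$$
We derive a contradiction from the assumption
\begin{equation}\label{eq:small}
|\delta|\le64^{-MS_V}.
\end{equation}
Since $MS_V=a^4L^{g+2}h$ and $h\le3\log B$, this proves the lemma with
$C=13a^4L^{g+2}$.

\smallskip
\emph{The auxiliary functions.}
Let $\ell=(\ell_0,\ldots,\ell_g)$ run through $\{0,\ldots,L-1\}^{g+1}$,
and put $b_j(\ell)=k_g\ell_j-k_j\ell_g$ for $0\le j<g$. The point
of~\eqref{eq:small} is that $\ell\cdot x$ is very close to a fixed linear
combination of these $g$ integers:
\begin{equation}\label{eq:omega}
\omega(\ell):=\frac1{k_g}\sum_{j=0}^{g-1}x_jb_j(\ell)
=\ell\cdot x-\frac{\ell_g}{k_g}\,\delta .
\end{equation}
In the notation of Lemma~\ref{lem:poly}, let
$P_\ell=\sum_{m<Lh}c_{\ell,m}\Delta_m$, where the $L^{g+2}h$ coefficients
$c_{\ell,m}$ are integers of modulus at most $2^{LS_0}$. For
$t\in\Z_{\ge0}^{g+1}$ with $|t|:=t_0+\ldots+t_g\le(V+1)M$, define
(with $0^0=1$)
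$$
P_{\ell,t}=b_0(\ell)^{t_0}\cdots b_{g-1}(\ell)^{t_{g-1}}\,
\partial^{t_g}P_\ell,\qquad
f_t(z)=\sum_\ell P_{\ell,t}(z)\,\e(z\,\ell\cdot x).
$$

We have $|t|\ll a^2L$ and $|b_j(\ell)|\le2gBL$, while $\nu\le e^{O(h)}$ by
Chebyshev's bound. All three are therefore at most $e^{O(ah)}$, and
$ah|t|\ll LS_0$. Hence for every $S\ge S_0$, Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:upper}
\sum_\ell|P_{\ell,t}(z)|\le e^{O(LS)},\qquad
|f_t(z)|\le e^{O(LS)}\qquad(|z|\le5S).
\end{equation}
If $0\le s<2S$ is an integer, then $P_{\ell,t}(s)\in\Z$ and
$\e(s\,\ell\cdot x)=(u_1^{\ell_1}\cdots u_g^{\ell_g})^s$. So
$q^{gLs}f_t(s)$ is an algebraic integer of $K$, and by the first bound
in~\eqref{eq:upper} its conjugates have modulus at most $e^{O(LS)}$. As
its norm lies in $\Z$, we obtain
\begin{equation}\label{eq:gap}
f_t(s)=0\quad\text{or}\quad|f_t(s)|\ge e^{-O(LS)}\qquad(0\le s<2S).
\end{equation}

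We show that the $c_{\ell,m}$ can be chosen, not all zero, so that the
following holds for $v=0,\ldots,V$:
\begin{equation}\tag{$H_v$}
f_t(s)=0\quad\text{for}\quad s=0,\ldots,S_v-1,\quad|t|\le(V+1-v)M.
\end{equation}

\smallskip
\emph{Step 1: the pigeonhole principle gives $(H_0)$.}
Let each $c_{\ell,m}$ range over $\{1,\ldots,2^{LS_0}\}$, and fix a pair
$(t,s)$ occurring in $(H_0)$. The possible values of $f_t(s)$ lie in a
disc of radius $e^{O(LS_0)}$. By~\eqref{eq:gap}, applied to differences of
coefficient vectors, distinct values are at least $e^{-O(LS_0)}$ apart. So
there are at most $e^{O(LS_0)}$ values. The number of pairs $(t,s)$ is
$O(a^{2g+5}L^{g+1}h)$. Thus the $2^{LS_0\cdot L^{g+2}h}$ coefficient
vectors produce at most
$$
\exp\left(O(LS_0\cdot a^{2g+5}L^{g+1}h)\right)
$$
lists of values. Since $L=2^a$, for large $a$ two vectors produce the same
list. Their difference satisfies $(H_0)$, and we fix it from now on.

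\smallskip
\emph{Step 2: $(H_v)$ implies $(H_{v+1})$ for $v<V$.}
Write $S=S_v$, let $|t|\le(V-v)M$, and let $n$ be an integer with
$S\le n<2S$. We must show that $f_t(n)=0$. With $Q(z)=\binom zS^M$, the
residue theorem gives
\begin{equation}\label{eq:res}
f_t(n)=\frac1{2\pi i}\left(\int_{|z|=5S}-\sum_{s=0}^{S-1}
\int_{|z-s|=1/2}\right)\frac{Q(n)}{Q(z)}\,\frac{f_t(z)}{z-n}\,dz .
\end{equation}
On the large circle $|n-j|\le|z-j|/2$ for $0\le j<S$.
By~\eqref{eq:upper}, this circle contributes at most $2^{-MS}e^{O(LS)}$.

On the circle about $s$ we compare $f_t$ with
$$
G(z)=\sum_\ell P_{\ell,t}(z)\,
\e\bigl(s\,\ell\cdot x+(z-s)\omega(\ell)\bigr).
$$
Differentiating $G$ amounts to applying
$\nu^{-1}\partial+2\pi ik_g^{-1}\sum_{j<g}x_jb_j(\ell)$ to $P_{\ell,t}$.
Here $\partial$ raises $t_g$ by one, and $b_j(\ell)$ raises $t_j$ by one.
Hence $G^{(r)}(s)$ is a linear combination of the numbers $f_{t'}(s)$ with
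$|t'|=|t|+r$, and these vanish for $r\le M$ by $(H_v)$. So $G/Q$ is
holomorphic at $s$, and we may replace $f_t$ by $f_t-G$ in the integral
over $|z-s|=1/2$. On this circle, \eqref{eq:omega} and~\eqref{eq:upper}
give
$$
|f_t(z)-G(z)|\le|\delta|\,e^{O(LS)} .
$$
There we also have $|z-n|\ge1/2$, and $|z-j|\ge|s-j|/2$ for integers
$j\ne s$, so that
$$
\left|\binom zS\right|\ge\frac{s!\,(S-1-s)!}{2^S\,S!}
=\frac1{2^SS\binom{S-1}s}\ge8^{-S}.
$$
As $\binom nS\le4^S$, it follows that $|Q(n)/Q(z)|\le32^{MS}$.

Inserting these bounds in~\eqref{eq:res} and using~\eqref{eq:small}, we get
$$
|f_t(n)|\le\left(2^{-MS}+32^{MS}|\delta|\right)e^{O(LS)}
\le2^{-aLS}e^{O(LS)} .
$$
For large $a$, \eqref{eq:gap} now forces $f_t(n)=0$.

\smallskip
\emph{Step 3: $(H_V)$ is impossible.}
Taking $t=(r,0,\ldots,0)$ with $0\le r<L$, we see from $(H_V)$ that
$$
\sum_{\ell_1,\ldots,\ell_g}
\Bigl(\sum_{\ell_0=0}^{L-1}b_0(\ell)^rP_\ell(s)\Bigr)
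\bigl(u_1^{\ell_1}\cdots u_g^{\ell_g}\bigr)^s=0,\qquad s=0,\ldots,S_V-1.
$$
The $L^g$ numbers $u_1^{\ell_1}\cdots u_g^{\ell_g}$ are distinct,
$\deg P_\ell<Lh$, and $S_V\ge L^g\cdot Lh$. By Lemma~\ref{lem:rec}, for
all $\ell_1,\ldots,\ell_g$ we have
$$
\sum_{\ell_0=0}^{L-1}(k_g\ell_0-k_0\ell_g)^rP_\ell=0,
\qquad r=0,\ldots,L-1.
$$
This Vandermonde system is nonsingular, because $k_g\ne0$. So every
$P_\ell$ is zero. The $\Delta_m$ have distinct degrees, so every
$c_{\ell,m}$ is zero, contrary to Step~1.
\end{proof}

\subsection{Concluding the Proof}\label{sec:end}

For an integer $B\ge2$, the Fej\'er kernel
$$
F(y)=\sum_{|k|<B}\left(1-\frac{|k|}B\right)\e(ky)
=\frac{\sin^2\pi By}{B\sin^2\pi y}\le\frac1{4B\|y\|^2}
$$
is a probability density on $\R/\Z$. Choose $n$ uniformly from
$\{1,\ldots,N\}$ and $Y_1,\ldots,Y_g$ with density $F$, all independently.
The point $Z=(nx_1+Y_1,\ldots,nx_g+Y_g)$ of $(\R/\Z)^g$ has density
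\begin{equation}\label{eq:dens}
\frac1N\sum_{n=1}^N\prod_{j=1}^gF(y_j-nx_j)=1+O\left(B^{g+C}/N\right).
\end{equation}
Indeed, expand the product. The zero frequency gives $1$. Each of the
$O(B^g)$ other frequencies gives a geometric sum over $n$ of size
$O(\|k_1x_1+\ldots+k_gx_g\|^{-1})$, which is $O(B^C)$ by
Lemma~\ref{lem:dio}. Integrating~\eqref{eq:dens}, we find that
$$
\Pr\bigl(\beta\le\Phi(Z)\le\gamma\bigr)
=\lambda_g(\beta,\gamma)+O\left(B^{g+C}/N\right).
$$

Put $\varepsilon=B^{-2/3}$. If $\|Y_j\|\le\varepsilon/2\pi$ for all $j$,
then $|\Phi(Z)-\alpha_n|\le\varepsilon$. So the conditions
$\alpha_n\in[\beta,\gamma]$ and $\Phi(Z)\in[\beta,\gamma]$ are equivalent
outside the following two events.
\begin{itemize}
\item Some $\|Y_j\|$ exceeds $\varepsilon/2\pi$. By the bound on $F$, this
has probability $O(1/(B\varepsilon))$.
\item $\Phi(Z)$ is within $\varepsilon$ of $\beta$ or $\gamma$. For fixed
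$y_2,\ldots,y_g$, this condition on $\Phi(y)$ confines $\cos2\pi y_1$ to
two intervals of length $2g\varepsilon$, and hence $y_1$ to a set of
measure $O(\varepsilon^{1/2})$. By~\eqref{eq:dens}, the probability is
$O(\varepsilon^{1/2}+B^{g+C}/N)$.
\end{itemize}
Therefore
$$
\frac{T_{\beta,\gamma}(N)}N=\lambda_g(\beta,\gamma)
+O\left(B^{-1/3}+B^{g+C}/N\right).
$$
The choice $B=\lfloor N^{1/(g+C+1)}\rfloor+1$ proves
Theorem~\ref{thm:main} with $\eta=1/(3g+3C+3)$. \qed

\section{Comments}

Nothing in this section is used in the proof above.

\subsection{Necessity of the Diophantine bound}

Theorem~\ref{thm:main} implies Lemma~\ref{lem:dio}, so no proof of the
theorem can avoid an inequality of Baker's type. To see this, assume the
theorem with some $\eta\le1$. Let $k_1,\ldots,k_g$ and $B$ be as in the
lemma, and put $\delta=\|k_1x_1+\ldots+k_gx_g\|$. Take an integer $R\ge4$,
put $N=\lceil R^{g/\eta}\rceil$, and suppose that $N\delta\le1/R$.

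Reduced to $[0,1)^g$, the points $(nx_1,\ldots,nx_g)$, $n\le N$, then lie
within $1/R$ of the union of $O(B)$ hyperplanes. So they occupy
$O(BR^{g-1})$ cubes of side $1/R$, and some cube holds $\gg NR^{1-g}/B$ of
them. Subtracting the least index in that cube from the others, we obtain
indices $n$ with $\|nx_j\|\le1/R$ for all $j$, and thus with
$\alpha_n\ge1-2\pi^2R^{-2}$. Since
$\lambda_g(1-2\pi^2R^{-2},1)\ll R^{-g}$, the theorem gives
$$
NR^{1-g}/B\ll1+NR^{-g}+N^{1-\eta}\ll NR^{-g},
$$
that is, $R\ll B$. Taking for $R$ a large constant multiple of
$\lceil B\rceil$, we conclude that $\delta>1/(RN)\gg B^{-1-g/\eta}$.

\subsection{Independence of the angles in small genus}

By~\cite[Theorem~2]{AhSh}, the hypothesis of Theorem~\ref{thm:main} holds
for ordinary elliptic curves, and for curves of genus $2$ with absolutely
simple Jacobian. For completeness we record a short argument, for which we
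claim no novelty; compare Yu.~G.~Zarhin~\cite{Zar}.

Let $p$ be the characteristic. For $g=1$ we argue as in~\cite{AhSh}: a
rational angle gives $\tau_1^{2m}=\overline\tau_1^{\,2m}=q^m$ for some
$m\ge1$, so neither eigenvalue is a $p$-adic unit and $\cC$ is not
ordinary. For $g=2$ we use three classical facts, in which $Q$ is a power
of $p$.
\begin{itemize}
\item[(a)] If $b\in\Z$ and either $b=2\sqrt Q$, or $|b|\le2\sqrt Q$ and
$p\nmid b$, then the roots of $X^2-bX+Q$ are the Frobenius eigenvalues of
an elliptic curve over $\F_Q$, see~\cite[Theorem~4.1]{Wat}.
\item[(b)] Two abelian varieties over $\F_Q$ with a common Frobenius
eigenvalue admit a nonzero homomorphism from either one to the other,
see~\cite{Tate}.
\item[(c)] If $v$ is a $p$-adic valuation with $v(q)=1$ and $\tau$ is a
Frobenius eigenvalue of an abelian surface over $\F_q$, then
$v(\tau)\in\{0,1/2,1\}$, see~\cite{Man}.
\end{itemize}
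The group $W$ generated by $w_j=\tau_j^2/q$, $j=1,2$, is Galois stable. If
the angles are dependent, then $W$ has rank at most $1$, so for some
$m\ge1$ its subgroup of $m$th powers is trivial or infinite cyclic. The
Galois group acts on this subgroup through $\pm1$. Hence
$b=\tau_1^{2m}+\overline\tau_1^{\,2m}=q^m(w_1^m+w_1^{-m})$ lies in $\Z$.

If $p\mid b$, then (c) gives $v(\tau_1)=1/2$ for every $v$, so $w_1$ is an
algebraic integer. Its conjugates have modulus $1$, so it is a root of
unity. Then $w_1^m=1$ and $b=2q^m$. Thus (a) applies with $Q=q^{2m}$,
whether or not $p$ divides $b$. By (b), the Jacobian contains an elliptic
curve over $\F_{q^{2m}}$ and is not absolutely simple.

\end{document}
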